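\documentclass{elsarticle}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\hL}{\hat{\mathcal L}}
\newcommand{\D}{\mathrm D}
\newcommand{\N}{\mathrm N}
\newcommand{\Ns}{\mathrm{N^*}}
\newcommand{\LL}{\mathrm L}
\newcommand{\RR}{\mathrm R}
\newcommand{\YLR}{Y^{\mathrm{LR}}}
\newcommand{\ov}{\overline Y}
\newcommand{\un}{\underline Y}
\allowdisplaybreaks

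\begin{document}

\begin{frontmatter}
\title{Boundary conditions for general L\'evy generators on an interval and the associated stochastic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A L\'evy process can be confined to an interval by killing, reflecting or fast-forwarding it at each endpoint. Baeumer, Kov\'acs and Toniazzi found the resulting backward and forward generators for recurrent one-sided processes with unbounded variation and no Gaussian part. We find them for all nine combinations and for every real L\'evy process that is not compound Poisson. The boundary conditions are expressed through the two Wiener--Hopf factors of the generator: at a given endpoint, one factor governs reflection and the other governs fast-forwarding. We also give necessary and sufficient conditions for the confined process to be Feller, and for its forward semigroup to act on $L^1$.
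\end{abstract}

\begin{keyword}
nonlocal operator, boundary condition, L\'evy process, Feller process, Wiener--Hopf factorisation
\MSC[2020]{60G51; 60J35; 60J50; 35S15}
\end{keyword}
\end{frontmatter}

\tableofcontents

\section{Introduction}

A jump process can leave an interval without touching its endpoints. A nonlocal equation on an interval is therefore not determined until one decides what happens to a particle that gets out, and different rules lead to different equations \cite{BCGJ,BBC,BFS}. Three rules act directly on the paths of the free process: killing ($\D$), Skorokhod reflection ($\Ns$), and fast-forwarding ($\N$), which deletes the time spent outside. They are best understood when the jumps are one-sided. The stable case was treated in \cite{BKS}. Baeumer, Kov\'acs and Toniazzi \cite[Theorem 1.1]{BKT2}, building on \cite{BKT1}, then considered processes that are spectrally positive, recurrent, of unbounded variation and without Gaussian part. They proved that every combination of the rules gives a Feller process, whose generators are Caputo or Riemann--Liouville type operators with explicit boundary conditions. They name non-recurrent processes and two-sided stable processes as cases still to be understood.

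The purpose of this paper is to remove all four assumptions. Let $Y$ be a real L\'evy process with generator $\cL$ and L\'evy measure $\Pi$. Our only hypothesis is
\begin{description}
\item[(H)] $Y$ is not a compound Poisson process (and is not constant).
\end{description}
The scale function used in \cite{BKT1,BKT2} is replaced by the ascending and descending ladder height processes $H^\pm$ of $Y$. These are possibly killed subordinators, with killing rates $k_\pm$, drifts $d_\pm$, L\'evy measures $\Pi_\pm$ and renewal measures $U_\pm$. Put $V_\pm(x)=U_\pm([0,x])$ and
\[
\Lambda_\pm f(x)=k_\pm f(x)\mp d_\pm f'(x)+\int_{(0,\infty)}\big(f(x)-f(x\pm y)\big)\,\Pi_\pm(\dd y).
\]
The Wiener--Hopf factorisation reads $\cL=-\Lambda_+\Lambda_-$. All operators act in the sense of distributions (Section \ref{sec:dist}), and a hat marks the corresponding object for $\hat Y=-Y$. We have $V_+(0)=0$ exactly when $Y$ enters $(0,\infty)$ immediately, and $V_-(0)=0$ exactly when it enters $(-\infty,0)$ immediately.

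Fix $I=[a,b]$ and labels $\LL,\RR\in\{\D,\Ns,\N\}$ for its left and right endpoints. Let $\YLR$ be the confined process (Definition \ref{def:Y}) and $R_q$ its resolvent. If $-Y$ is a subordinator, a path that passes below $a$ never returns, so fast-forwarding at $a$ is the same as killing. \emph{In that case we always use the label $\D$}, and likewise at $b$ if $Y$ is a subordinator. The state space $\Omega$ is $I$ with $a$ removed if $\LL=\D$ and $V_-(0)=0$, and with $b$ removed if $\RR=\D$ and $V_+(0)=0$. We regard $C_0(\Omega)$ as a subspace of $C(I)$.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|l|}
\hline
$\LL$ & Backward: function $f$ & Forward: measure $m$ & Test function $\phi$\\
\hline
$\D$ & $f$ vanishes up to $a$ & $m=0$ on $(-\infty,a)$, & zero near $(-\infty,a]$\\
 & & $m([a,x])=o(V_+(x-a))$ & \\
\hline
$\Ns$ & $f=f(a)$ on $(-\infty,a)$, & $m=0$ on $(-\infty,a)$, & constant near $(-\infty,a]$\\
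 & $f(x)-f(a)=o(V_-(x-a))$ & $m([a,x])=O(V_+(x-a))$ & \\
\hline
$\N$ & $\Lambda_+f$ vanishes up to $a$ & $\hat\Lambda_+m=0$ on $(-\infty,a)$ & zero near $-\infty$\\
\hline
\end{tabular}
\caption{\label{tab}Boundary conditions at $a$, with $o$ and $O$ taken as $x\downarrow a$. The conditions at $b$ are the mirror images: exchange the subscripts $+$ and $-$, and use $b-x$, $[x,b]$ and $(b,\infty)$.}
\end{table}

\begin{definition}\label{def:adm}
A distribution $w$ \emph{vanishes up to $a$} if it is zero on $(-\infty,a)$, is a bounded function near $a$ and, in case $V_-(0)=0$, satisfies $w(a+)=0$.

A function $f$ on $\R$ is \emph{admissible} if it is bounded, is continuous except possibly at $\D$ endpoints, has $f|_I\in C(I)$, and satisfies the backward conditions of Table \ref{tab} at $a$ and $b$. A signed Radon measure $m$ on $\R$ is \emph{admissible} if $\sup_x|m|([x,x+1])<\infty$, it has no atoms in $(a,b)$, and it satisfies the forward conditions. If $\mathrm{LR}=\mathrm{NN}$ and $Y$ is transient and oscillating, we also require
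\begin{equation}\label{eq:inf}
f(x)\to0,\quad\text{respectively}\quad |m|([x,x+1])\to0,\qquad\text{as }|x|\to\infty.
\end{equation}
We write $\mathcal T$ for the set of $\phi\in C^\infty(\R)$ that satisfy the last column at both ends.
\end{definition}

\begin{theorem}\label{thm:main}
Assume (H), let $\LL,\RR\in\{\D,\Ns,\N\}$ and $q>0$.
\begin{enumerate}[(i)]
\item $R_q$ maps $C(I)$ into itself. The process $\YLR$ is Feller on $\Omega$ if and only if
\begin{equation}\label{eq:feller}
V_+(0)=0\ \text{ when }\LL=\N,\qquad V_-(0)=0\ \text{ when }\RR=\N.
\end{equation}
This always holds if $Y$ has unbounded variation.
\item For $g\in C(I)$ there is exactly one admissible function $f$ with $qf-\cL f=g$ on $(a,b)$, and $f|_I=R_qg$. Under \eqref{eq:feller}, the backward generator is $\cL$, acting on those admissible $f$ for which $f$ and $\cL f$ agree on $(a,b)$ with elements of $C_0(\Omega)$.
\item For a finite signed measure $\nu$ on $I$ with no mass at $\D$ endpoints, there is exactly one admissible measure $m$ such that
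\begin{equation}\label{eq:fw}
\int(q\one_I\phi-\cL\phi)\,\dd m=\int\phi\,\dd\nu\qquad\text{for all }\phi\in\mathcal T,
\end{equation}
with absolutely convergent integrals, and $m|_I=\nu R_q$.
\item The forward semigroup maps $L^1(I)$ into itself if and only if
\begin{equation}\label{eq:ac}
\begin{aligned}
&U_+\text{ is absolutely continuous when $\LL=\Ns$ and $Y$ is not a subordinator,}\\
&U_-\text{ is absolutely continuous when $\RR=\Ns$ and $-Y$ is not a subordinator.}
\end{aligned}
\end{equation}
It is then strongly continuous on $L^1(I)$. Its generator sends $u$ to $v$ exactly when $u\,\dd x=m|_I$ for an admissible $m$ with $\int\cL\phi\,\dd m=\int_I\phi v\,\dd x$ for all $\phi\in\mathcal T$.
\end{enumerate}
\end{theorem}

In words, the backward conditions at $a$ are as follows.
\begin{enumerate}
\item \emph{Killing.} The function is zero outside. A boundary value is prescribed only if $Y$ can leave immediately.
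\item \emph{Reflecting.} The function is constant outside, and its derivative with respect to $V_-$ vanishes at $a$.
\item \emph{Fast-forwarding.} The equation $\Lambda_+f=0$ outside makes $f$ the mean of its values at the point of first passage above $a$. The same nonlocal expression must vanish as $a$ is approached from inside, if $Y$ can leave immediately.
\end{enumerate}
For the processes of \cite{BKT2}, $V_-(x)=x$ and $-\Lambda_+$ is the Caputo type derivative of order ``$\psi-1$'', so we recover the conditions found there (Example \ref{ex:one}). In the forward equation, allowing $\phi(a)\ne0$ expresses that no mass is lost at $a$.

For one-sided processes, scale function formulae for resolvents are known beyond the setting of \cite{BKT2}; see \cite{Pis} for reflection and \cite{LP,NP} for additive functionals. With jumps in both directions, the results known to us concern one rule at a time. Generators of killed processes are described in \cite{BLM} and, for strong Feller resolvents, in \cite{KM}, so little is new in the backward problem $\mathrm{DD}$. The action of the generator of a reflected stable process is computed in \cite{BDP}, and two-sided reflection is surveyed in \cite{AAGP}. Fast-forwarded processes are also called traces or path-censored processes; see \cite{CFY} for their Dirichlet forms in the symmetric case and \cite{KPW,CKSV} for stable processes. We have not found the domains involving $\Ns$ or $\N$ for a general process in the literature, nor the criteria \eqref{eq:feller} and \eqref{eq:ac}.

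The main difficulty is that we assume no regularity of $Y$ or $V_\pm$, and there is no formula for the exit from an interval. Instead of approximating $Y$, we invert one Wiener--Hopf factor at a time for fast-forwarding and use a coupling for reflection. Several ingredients are borrowed. Factorising the symbol is the classical method for half-line problems \cite{Esk}. The use of $V_\pm$ as a boundary scale comes from fluctuation theory \cite{CD,GR,Grz}. The exchange of $\D$ and $\Ns$ in Section \ref{sec:fwuniq} is Siegmund's duality \cite{Sie}. Hypothesis (H) cannot be dropped (Remark \ref{rmk:cp}). We do not address the convergence of the numerical schemes of \cite{BKT1}.

Section \ref{sec:prelim} collects facts on ladder heights and on $\Lambda_\pm$. Section \ref{sec:maps} constructs $\YLR$ and settles the Feller property. Sections \ref{sec:back} and \ref{sec:forw} treat the backward and forward equations. Section \ref{sec:main} completes the proof and works out the one-sided and stable cases.

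\section{Preliminaries}\label{sec:prelim}

Hypothesis (H) is in force throughout. Under $\Pp$ the process $Y$ starts at $0$, and subscripts on $\Pp$ and $\E$ indicate other starting points or laws. We write $\ell=b-a$, $\|\cdot\|$ for the supremum norm, and $e_q$ for an independent exponential time of rate $q$. Every statement has a mirror image, obtained by reflecting the real line, which we use freely.

\subsection{L\'evy processes and ladder heights}

Let $\ov$ and $\un$ be the running supremum and infimum of $Y$, and put $W=Y-\un$. Let $U=\int_0^\infty\Pp(Y_t\in\cdot)\,\dd t$ and $\E e^{i\xi Y_t}=e^{-t\Psi(\xi)}$. We use the following standard facts.
\begin{description}
\item[(F1)] The law of $Y_{e_q}$ has no atoms \cite[Proposition I.15]{Ber}.
\item[(F2)] Either $Y$ is recurrent, $\liminf|Y_t|=0$ and $U$ is infinite on every neighbourhood of $0$; or $Y$ is transient, $|Y_t|\to\infty$ and $U$ is finite on compact sets \cite[Theorem 35.4]{Sato}. Also, $Y$ drifts to $+\infty$, drifts to $-\infty$ or oscillates, and $k_+>0$ exactly when it drifts to $-\infty$ \cite[Chapter VI]{Ber}. A transient oscillating process has no mean, so $U([x,x+1])\to0$ as $|x|\to\infty$, by the renewal theorem \cite[Section XI.9]{Fel} for the random walk with step $Y_{e_1}$.
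\item[(F3)] Let $\kappa_\pm$ be the Laplace exponents of $H^\pm$, so that $U_\pm$ has Laplace transform $1/\kappa_\pm$. Local times can be normalised so that $\Psi(\xi)=\kappa_+(-i\xi)\kappa_-(i\xi)$ and
\begin{equation}\label{eq:WH}
\int_0^\infty\Pp(W_t\in\dd y,\,-\un_t\in\dd z)\,\dd t=\int_0^\infty\Pp(\ov_t\in\dd y,\,\ov_t-Y_t\in\dd z)\,\dd t=U_+(\dd y)\,U_-(\dd z).
\end{equation}
This is the limit $q\downarrow0$ of the Wiener--Hopf factorisation at time $e_q$. The variable $W_{e_q}$ has the law of $\ov_{e_q}$, which is infinitely divisible with no drift and with L\'evy measure $\int_0^\infty t^{-1}e^{-qt}\Pp(Y_t\in\dd y)\,\dd t$ on $(0,\infty)$. See \cite[Theorems VI.5 and VI.20]{Ber} and \cite[Theorem 6.16]{Kyp}. If $-Y$ is a subordinator, $\kappa_+$ is a positive constant.
\item[(F4)] If $Y$ has unbounded variation, then $V_\pm(0)=0$. If $Y$ has no positive jumps and $-Y$ is not a subordinator, then $V_+(0)=0$. See \cite[Theorem 6.5]{Kyp}.
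\end{description}
The functions $V_\pm$ are finite, subadditive, and positive on $(0,\infty)$. Hence $x=O(V_\pm(x))$ as $x\downarrow0$. By (F1) and \eqref{eq:WH}, $V_+(0)V_-(0)=0$. By \eqref{eq:WH}, the expected time that $Y$, started at $y\ge a$, spends in $B$ before passing strictly below $a$ is
\begin{equation}\label{eq:K}
K(y,B)=\int_{[0,y-a]}U_+(B-y+z)\,U_-(\dd z).
\end{equation}
In particular
\begin{equation}\label{eq:Kbd}
K(y,[a,x])\le V_+(x-a)\,U_-([y-x,y-a]),\qquad x,y\ge a.
\end{equation}
For $y\ge0$ let $T_y=\inf\{t>0:Y_t>y\}$ and $T'_y=\inf\{t>0:Y_t\ge y\}$.

\begin{lemma}\label{lem:ladder}
\begin{enumerate}[(i)]
\item $U_\pm$ have no atoms in $(0,\infty)$.
\item Fix $y\ge0$. Almost surely $T_y'=T_y$, and $T'_z\to T_y$ as $z\to y$ in $[0,\infty)$. If $V_+(0)>0$, then $\Pp(T_y<\infty,\,Y_{T_y}=y)=0$.
\item If $-Y$ is not a subordinator, $U_+$ has support $[0,\infty)$. If moreover $V_+(0)>0$, then $\Pp(T_0<\infty,\,0<Y_{T_0}<\epsilon)>0$ for every $\epsilon>0$.
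\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $y>0$. Given $e_q<e_1$, the times $e_q$ and $e_1-e_q$ are independent exponentials, so by (F1) the supremum of $Y$ over $[e_q,e_1]$ has no atoms. Hence $\Pp(\ov_{e_1}=y)\le\Pp(e_q\ge e_1)+\Pp(\ov_{e_q}\ge y)$, which tends to $0$ as $q\to\infty$. Now apply \eqref{eq:WH}.

(ii) The map $y\mapsto T_y$ is right continuous, and $T_{y-}\le T'_y\le T_y$ for $y>0$. On $(T_{y-},T_y)$ we have $\ov=y$, so this interval is a.s.\ empty by (i) and \eqref{eq:WH}. This proves the first two claims for $y>0$, and shows that $T'_z\to T_0$ as $z\downarrow0$. For almost every $s$ we have $Y_s<0$ a.s.\ on $\{T_0>s\}$. By the Markov property, $Y$ then avoids $[0,\infty)$ during $[s,T_0)$. Letting $s\downarrow0$ gives $T_0'=T_0$. Finally, if $V_+(0)>0$ and $Y_{T_y}=y$, the strong Markov property keeps $Y\le y$ for some time after $T_y$, which is impossible.

(iii) Since $U_+*U_+\ll U_+$, the support of $U_+$ is closed under addition. So it suffices to show that $U_+((0,\epsilon))>0$ for all $\epsilon>0$. This is clear if $V_+(0)=0$. Otherwise $V_-(0)=0$, so $U_-$ has support $[0,\infty)$, and $\Pi((0,\infty))>0$ by (F4). By the compensation formula and \eqref{eq:WH},
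\[
\Pp(T_0<\infty,\,0<Y_{T_0}<\epsilon)\ge V_+(0)\int\Pi((z,z+\epsilon))\,U_-(\dd z)>0.
\]
On this event $\ov$ spends positive time in $(0,\epsilon)$, so $U_+((0,\epsilon))>0$.
\end{proof}

The next estimates are of the type studied in \cite{GR,Grz}.

\begin{lemma}\label{lem:exit}
Let $c>a$ and $q>0$, and let $\tau$ be the exit time of $Y$ from $(a,c)$. There is $C$ such that, for $a<x\le(a+c)/2$,
\[
\E_x\tau+\Pp_x(Y_\tau\ge c)\le CV_-(x-a),\qquad V_-(x-a)\le C\big(1-\E_xe^{-q\tau}\big).
\]
\end{lemma}
\begin{proof}
Put $u(x)=\E_x\tau$. By \eqref{eq:Kbd}, $u(x)\le V_-(x-a)V_+(c-a)$ on $(a,c)$. Dynkin's formula for a smooth increasing function equal to $0$ below $(a+c)/2$ and to $1$ above $c$ gives $\Pp_x(Y_\tau\ge c)\le C_1u(x)$. This proves the first bound. Next, $\sup_yK(y,[a,c])\le V_-(c-a)V_+(c-a)=:C_2$, by \eqref{eq:Kbd} and the strong Markov property. Using \eqref{eq:K} and Lemma \ref{lem:ladder}(ii),
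\[
V_-(x-a)V_+\big(\tfrac{c-a}2\big)\le K(x,[a,c])\le u(x)+C_2\Pp_x(Y_\tau\ge c)\le(1+C_1C_2)u(x).
\]
Finally, $u(x)=\E_x\int_0^\tau e^{-qt}(1+qu(Y_t))\,\dd t\le(q^{-1}+\|u\|)(1-\E_xe^{-q\tau})$.
\end{proof}

\subsection{L\'evy derivatives of bounded distributions}\label{sec:dist}

Let $\mathcal B$ be the space of distributions $u$ such that $u*\chi$ is bounded for every $\chi\in C_c^\infty(\R)$. It contains all bounded Borel functions and all admissible measures. Each of $\cL,\Lambda_+,\Lambda_-$ is the convolution with the sum of a compactly supported distribution and a finite measure. So these operators map $\mathcal B$ into itself, and commute with each other and with mollification. Their symbols are $-\Psi(\xi)$, $\kappa_+(-i\xi)$ and $\kappa_-(i\xi)$, whence $\cL=-\Lambda_+\Lambda_-$ on $\mathcal B$. Note that $\hat U_\pm=U_\mp$ and that $\hL$ is the formal adjoint of $\cL$. Below, $\chi$ is a nonnegative mollifier supported in $(-\epsilon,\epsilon)$, with $\epsilon<1$.

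\begin{lemma}\label{lem:local}
Let $(X,\mathcal A)$ be $(Y,\cL)$ or $(H^+,-\Lambda_+)$, with all functions set to $0$ after killing. Let $\sigma_\delta$ be the exit time of $X$ from $(-\delta,\delta)$. Let $u,h$ be bounded Borel functions and $O$ an open set. Suppose that
\[
\E u(x+X_{t\wedge\sigma_\delta})-u(x)=\E\int_0^{t\wedge\sigma_\delta}h(x+X_s)\,\dd s
\]
whenever $t>0$ and $[x-\delta,x+\delta]\subset O$. Then $\mathcal Au=h$ on $O$.
\end{lemma}
\begin{proof}
Let $[x-\epsilon,x+\epsilon]\subset O$. For small $\delta$ the same identity holds at $x$ for $u*\chi$ and $h*\chi$. Divide by $t$ and let $t\downarrow0$. Dynkin's formula gives $\mathcal A(u*\chi)(x)=h*\chi(x)$.
\end{proof}

\begin{lemma}\label{lem:harm}
Let $c\in\R$.
\begin{enumerate}[(i)]
\item If $u$ is bounded and Borel, and $u(x)=\E[u(x+Y_{T_{c-x}});T_{c-x}<\infty]$ for all $x<c$, then $\Lambda_+u=0$ on $(-\infty,c)$.
\item If $Y$ drifts to $-\infty$, $u\in\mathcal B$ and $\Lambda_+u=0$ on $(-\infty,c)$, then
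\[
|u*\chi(x)|\le\|u*\chi\|\,\Pp(\ov_\infty>c-2-x),\qquad x<c-2.
\]
In particular $u*\chi(x)\to0$ as $x\to-\infty$. The same limit holds for $u$ itself if $u$ is a bounded function that is continuous on $(-\infty,c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first passage of $Y$ above a positive level has the same probability and the same position as that of $H^+$. So (i) follows from the strong Markov property of $H^+$ and Lemma \ref{lem:local} with $h=0$. For (ii), apply Dynkin's formula to $u*\chi$ and $x+H^+$, up to the first passage above $c-2$ or the killing time. The latter is finite because $k_+>0$. For the last claim let $\epsilon\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:causal}
\begin{enumerate}[(i)]
\item If $w\in\mathcal B$ is zero on $(-\infty,a)$, then so is $\Lambda_-w$, and $w=U_-*\Lambda_-w$. On any half-line $(-\infty,c)$, the right-hand side depends only on the restriction of $\Lambda_-w$ to that half-line.
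\item Let $Q$ be a polynomial, and suppose that $Q(\partial)U_\pm$ is a signed measure $\sigma$ near $0$. If $\sigma([0,x])=O(V_\pm(x))$ as $x\downarrow0$, then $Q$ is constant. If $\sigma([0,x])=o(V_\pm(x))$, then $Q=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The kernel of $\Lambda_-$ is supported in $[0,\infty)$ and has Laplace transform $\kappa_-$. Thus $U_-$ is its inverse in the convolution algebra of distributions with support bounded below.

(ii) Write $V=V_\pm$ and $S(x)=\sigma([0,x])$, both extended by $0$ to $x<0$. Then $Q(\partial)V=S$ on some $(-\infty,\delta)$. If $Q$ has positive degree, the fundamental solution $\Gamma$ of $Q(\partial)$ supported in $[0,\infty)$ is locally bounded, and $V=\Gamma*S$ on $(-\infty,\delta)$. Hence $V(x)\le C\int_0^xV\le CxV(x)$ for almost all small $x>0$, contradicting $V(x)>0$. So $Q$ is constant, and then $S=QV$.
\end{proof}

\section{Reflecting, killing and fast-forwarding}\label{sec:maps}

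Let $E$ be the union of $I$ and the half-lines lying beyond the $\N$ endpoints, and let $O$ be the interior of $E$.

\begin{definition}\label{def:Y}
For $x\in E$, let $Z=Z^x$ be the path $x+Y$ reflected at the $\Ns$ endpoints. If there are none, $Z^x=x+Y$. For reflection at $a$ only, or at $b$ only, respectively,
\[
Z^x_t=(x+Y_t)\vee(a+W_t),\qquad Z^x_t=(x+Y_t)\wedge(b+Y_t-\ov_t).
\]
For reflection at both ends we use the Skorokhod map on $I$. Let $\zeta$ be the first time $t>0$ at which $Z$ is at or beyond a $\D$ endpoint, and put
\[
A_t=\int_0^{t\wedge\zeta}\one_I(Z_s)\,\dd s,\qquad A^{-1}_t=\inf\{s:A_s>t\}.
\]
Then $\YLR_t=Z_{A_t^{-1}}$ for $t<A_\infty$, and $\YLR$ is killed at time $A_\infty$.
\end{definition}

By Lemma \ref{lem:null} below these are the processes of \cite{BKT2}, with absorption replaced by killing. The process $Z$ is strong Markov, and $\sup_t|Z^x_t-Z_t^{x'}|\le2|x-x'|$ (see \cite[Corollary 1.6]{KLRS} for two barriers). The time change preserves the strong Markov property \cite[V.2.11]{BG}. For fixed $q>0$, $g\in C(I)$, $p\ge0$ and a finite measure $\nu\ge0$ on $E$, define
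\[
f_g(x)=\E_x\int_0^\infty e^{-qA_t}g(Z_t)\,\dd A_t\quad(x\in E),\qquad m^\nu_p(B)=\E_\nu\int_0^\zeta e^{-pt-qA_t}\one_B(Z_t)\,\dd t.
\]
Extend $f_g$ by $0$ beyond a $\D$ endpoint and by its boundary value beyond an $\Ns$ endpoint. Write $m^\nu=m_0^\nu$. Changing variables gives $f_g|_I=R_qg$ and, for $\nu$ on $I$, $m^\nu|_I=\nu R_q$.

\subsection{Occupation times}

\begin{lemma}\label{lem:null}
Let $B$ be a Borel set in which $Y$, started from $\nu$, a.s.\ spends no time. Suppose that $U_+(B-a)=0$ if $\LL=\Ns$, and $U_-(b-B)=0$ if $\RR=\Ns$. Then $Z$, started from $\nu$, a.s.\ spends no time in $B$. In particular, $Z$ spends no time at any fixed point other than an $\Ns$ endpoint.
\end{lemma}
\begin{proof}
Cut the path at its first visit to an $\Ns$ endpoint, and then each time it reaches the other $\Ns$ endpoint. These times do not accumulate. The first piece is a path of $Y$. Each later piece is the beginning of a copy of $a+W$ or of $b+Y-\ov$. Apply \eqref{eq:WH}. The last claim follows from (F1) and Lemma \ref{lem:ladder}(i).
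\end{proof}

\begin{lemma}\label{lem:radon}
The measure $m^\nu$ is finite on compact sets. Almost surely, $A_\infty=\infty$ or $\zeta<\infty$ or $|Z_t|\to\infty$.
\end{lemma}
\begin{proof}
Clearly $m^\nu(I)\le\nu(E)/q$. Put $r(y)=\E_y\int_0^\zeta e^{-(q+1)s}\one_I(Z_s)\,\dd s$. The Markov property and $A_{t+s}\le A_t+s$ give
\[
\int r\,\dd m^\nu\le\int_0^\infty e^{-s}\,\E_\nu\int_{s\wedge\zeta}^\zeta e^{-qA_t}\one_I(Z_t)\,\dd t\,\dd s\le m^\nu(I).
\]
If $\LL=\N$ and $y\le a$, then $r(y)\ge\int_0^\infty e^{-(q+1)s}\Pp(y+Y_s>a,\ y+\ov_s<b)\,\dd s$. This lower bound is lower semicontinuous in $y$. It is positive by \eqref{eq:WH} and Lemma \ref{lem:ladder}(iii). So $r$ is bounded away from zero on bounded subsets of $(-\infty,a]$. The same applies beyond $b$, and the first claim follows.

Consequently, on $\{A_\infty<\infty,\ \zeta=\infty\}$ the process $Z$ spends finite time in every compact set. For large $C$, each visit to a compact set is followed, with conditional probability at least $1/2$, by a unit of time during which $Z$ moves by at most $C$. By the conditional Borel--Cantelli lemma, $Z$ therefore leaves each compact set for good on this event.
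\end{proof}

\subsection{The Feller property}

\begin{proposition}\label{prop:feller}
For $g\in C(I)$ the function $f_g$ is continuous on $E$. The process $\YLR$ is Feller on $\Omega$ if and only if \eqref{eq:feller} holds.
\end{proposition}
\begin{proof}
Let $x'\to x$ in $E$, all processes being driven by the same path. If $\RR=\D$, the time at which $Z^{x'}$ is killed at $b$ is $T'_{b-x'}$ or, if $\LL=\Ns$, the minimum of $T'_{b-x'}$ and a time that does not depend on $x'$. The same holds at $a$. So $\zeta^{x'}\to\zeta^x$ a.s., by Lemma \ref{lem:ladder}(ii).

For almost every $t$, $Z_t^x$ is not a $\D$ or $\N$ endpoint (Lemma \ref{lem:null}), and $Z^{x'}$ never passes an $\Ns$ endpoint. Hence $(g\one_I)(Z^{x'}_t)\to(g\one_I)(Z^x_t)$ for almost every $t$, and likewise with $g=1$. It follows that, for every $t$, both $A_t$ and $\int_0^te^{-qA_s}g(Z_s)\,\dd A_s$ converge a.s. The remaining integral over $[t,\infty)$ is at most $q^{-1}\|g\|e^{-qA^{x'}_t}$ in modulus, which is small for large $t$ if $A^x_\infty=\infty$. In the other two cases of Lemma \ref{lem:radon} it is zero for large $t$ and all $x'$ near $x$. Bounded convergence proves that $f_g$ is continuous.

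By Lemma \ref{lem:ladder}(ii), a $\D$ endpoint lies outside $\Omega$ exactly when $\zeta=0$ from that point. Thus $R_q$ maps $C(I)$ into $C_0(\Omega)$. Under \eqref{eq:feller}, from any $x\in\Omega$ we have $A_t>0$ for all $t>0$, and so $\YLR_0=x$. Hence $qR_qg\to g$ pointwise and boundedly as $q\to\infty$, for $g\in C_0(\Omega)$. This is weak convergence, so the range of the resolvent is dense. The Hille--Yosida theorem yields a Feller semigroup with resolvent $R_q$. It is the transition semigroup of $\YLR$, by right continuity of the paths and uniqueness of Laplace transforms.

Conversely, suppose that $\LL=\N$ and $V_+(0)>0$. Starting from $a$, the functional $A$ vanishes up to $T_0$. By Lemma \ref{lem:ladder}(iii), $\YLR_0\in(a,b)$ with positive probability. So some $g\in C_c(a,b)$ satisfies $\lim_{q\to\infty}qR_qg(a)>0=g(a)$, and $\YLR$ is not Feller. Removing $a$ from $\Omega$ does not help, because $R_qg(a+)>0$ for large $q$.
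\end{proof}

\section{Backward equations}\label{sec:back}

\subsection{The resolvent satisfies the boundary conditions}

\begin{proposition}\label{prop:bex}
For $g\in C(I)$, the function $f=f_g$ is admissible and $qf-\cL f=g$ on $(a,b)$.
\end{proposition}
\begin{proof}
Put $h=(qf-g)\one_I$, and let $f^\circ$ be $f$ with its values at the $\D$ endpoints changed to $0$.

[\emph{Step (i): the equation.}] The process $J_t=\int_t^\infty e^{-q(A_s-A_t)}g(Z_s)\,\dd A_s$ satisfies $\dd J_t=(qJ_t-g(Z_t))\,\dd A_t$. Let $Z$ start from $x\in E$, not a $\D$ endpoint. At any finite stopping time $\tau\le\zeta$, the conditional expectation of $J_\tau$ is $f^\circ(Z_\tau)$. Therefore, if also $\E_x\tau<\infty$,
\begin{equation}\label{eq:dynkin}
f(x)=\E_x\Big[f^\circ(Z_\tau)-\int_0^\tau h(Z_t)\,\dd t\Big].
\end{equation}
Before its exit from a compact subinterval of $O$, the process $Z$ moves like $Y$. At the exit time it may be pushed back to an $\Ns$ endpoint, which does not change the value of $f^\circ$. So Lemma \ref{lem:local} gives $\cL f=h$ on $O$.

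[\emph{Step (ii): killing, and infinity.}] The continuity requirements and condition $\D$ follow from Proposition \ref{prop:feller} and its proof. For $\mathrm{NN}$ we have $|f(x)|\le\|g\|U(I-x)$, so \eqref{eq:inf} follows from (F2).

[\emph{Step (iii): fast-forwarding.}] Let $\LL=\N$. From $x<a$, the functional $A$ vanishes until $T_{a-x}$. Hence $f(x)=\E[f^\circ(x+Y_{T_{a-x}});T_{a-x}<\infty]$. By Lemma \ref{lem:harm}(i), $w=\Lambda_+f$ is zero on $(-\infty,a)$. Moreover $\Lambda_-w=-\cL f=-h$ on $(-\infty,b)$. Lemma \ref{lem:causal}(i) gives $w=-U_-*h$ there, so $|w(x)|\le\|h\|V_-(x-a)$. Thus $w$ vanishes up to $a$.

[\emph{Step (iv): reflecting.}] Let $\LL=\Ns$, $x=a+\delta$ with $0<\delta<\ell/8$, and $c=a+\ell/2$. Let $\tau$ be the exit time of $x+Y$ from $(a,c)$. For $t<\tau$ we have
\[
Z^x_t=x+Y_t,\qquad Z^a_t=a+W_t<c,\qquad -\un_t\le\delta,\qquad 0\le Z_t^x-Z^a_t\le\delta.
\]
If the exit is downwards, then $Z^x_\tau=Z^a_\tau=a$. On the event $G$ that it is upwards, the two values of $f^\circ$ at time $\tau$ are $f^\circ(x+Y_\tau)$ and $f^\circ(a+W_\tau)$, and $0\le x+Y_\tau-(a+W_\tau)\le\delta$. Put
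\[
\omega_\delta(z)=\sup_{0\le s\le\delta}|f^\circ(z+s)-f^\circ(z)|.
\]
The function $f^\circ$ is right continuous on $[a,\infty)$. So, as $\delta\downarrow0$, $\omega_\delta\to0$ pointwise and boundedly there, and uniformly on $[a,a+3\ell/4]$. Subtract \eqref{eq:dynkin} for the two starting points. Since $h|_I$ is uniformly continuous,
\[
|f(x)-f(a)|\le o(1)\,\E\tau+o(1)\,\Pp(G)+\E\big[\omega_\delta(a+W_\tau);\,G,\ W_\tau>3\ell/4\big].
\]
The first two terms are $o(V_-(\delta))$ by Lemma \ref{lem:exit}. In the last term, $Y$ has a jump of size at least $\ell/4$ at $\tau$. By the compensation formula and \eqref{eq:WH}, this term is at most
\[
\E\int_0^\tau\!\!\int_{[\ell/4,\infty)}\!\omega_\delta(a+W_t+y)\,\Pi(\dd y)\,\dd t\le V_-(\delta)\int_{[0,\ell]}\int_{[\ell/4,\infty)}\!\omega_\delta(a+z+y)\,\Pi(\dd y)\,U_+(\dd z).
\]
This is $o(V_-(\delta))$ by dominated convergence.
\end{proof}

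\subsection{Uniqueness}

\begin{proposition}\label{prop:buniq}
If $f$ is admissible and $\cL f=qf$ on $(a,b)$, then $f=0$.
\end{proposition}
\begin{proof}
Put $h=qf\one_I$.

[\emph{Step (i): $\cL f=h$ on $O$.}] Let $\LL=\N$ and $w=\Lambda_+f$. On $(-\infty,b)$, the distribution $\Lambda_-w+h=h-\cL f$ is supported by $\{a\}$. So it equals $Q(\partial)\delta_a$ for a polynomial $Q$. By Lemma \ref{lem:causal}(i),
\[
w+U_-*h=Q(\partial)U_-(\cdot-a)\quad\text{on }(-\infty,b).
\]
The left-hand side is a bounded function near $a$, and it tends to $0$ at $a$ if $V_-(0)=0$. Its integral over $[a,a+\delta]$ is thus $O(\delta)$ if $V_-(0)>0$, and $o(\delta)$ if $V_-(0)=0$. In both cases it is $o(V_-(\delta))$. Lemma \ref{lem:causal}(ii) gives $Q=0$. The same argument applies at $b$ if $\RR=\N$.

[\emph{Step (ii): a representation.}] In this step $Y$ starts at $x\in O$ and is not modified. Let $\tau$ be its exit time from $O$, and $a_t=\int_0^t\one_I(Y_s)\,\dd s$. The function $f$ can be discontinuous only at a $\D$ endpoint that belongs to $\Omega$. By Lemma \ref{lem:ladder}(ii), $Y$ a.s.\ avoids such a point up to and including time $\tau$.

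Let $\tau_n$ be the exit time from $\{y:\operatorname{dist}(y,O^c)>1/n\}$. For $\epsilon<1/n$ we have $\cL(f*\chi)=h*\chi$ on this set. Apply Dynkin's formula to $e^{-qa_t}(f*\chi)(Y_t)$ up to $t\wedge\tau_n$. Let $\epsilon\downarrow0$, using that $Y$ spends no time in $\{a,b\}$. Then let $n\to\infty$, using quasi-left continuity. We get $f(x)=\E_x[e^{-qa_{t\wedge\tau}}f(Y_{t\wedge\tau})]$.

On $\{\tau=\infty\}$ we have $e^{-qa_t}f(Y_t)\to0$. Indeed, if $O$ is bounded this event is null. If $O$ is a half-line, the event forces $Y$ to drift to the infinite end of $O$, where $f$ tends to $0$ by Lemma \ref{lem:harm}(ii). If $O=\R$ and $Y$ is recurrent, then $a_t\to\infty$ by Lemma \ref{lem:radon}. If $O=\R$ and $Y$ is transient, then $f(Y_t)\to0$ by Lemma \ref{lem:harm}(ii) or \eqref{eq:inf}. Therefore
\begin{equation}\label{eq:rep}
f(x)=\E_x\big[e^{-qa_\tau}f(Y_\tau);\,\tau<\infty\big],\qquad x\in O.
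\end{equation}

[\emph{Step (iii): a Hopf argument.}] Let $M$ be the maximum of $|f|$ over the $\Ns$ endpoints, with $M=0$ if there are none. Then $|f(Y_\tau)|\le M$ a.s. If $M>0$, we may assume that $\LL=\Ns$ and $f(a)=M$. Let $\sigma\le a_\tau$ be the exit time from $(a,b)$. By \eqref{eq:rep} and Lemma \ref{lem:exit}, for $x>a$ near $a$,
\[
f(a)-f(x)\ge M(1-\E_xe^{-q\sigma})\ge C^{-1}MV_-(x-a).
\]
This contradicts condition $\Ns$. So $M=0$, and \eqref{eq:rep} gives $f=0$.
\end{proof}

\section{Forward equations}\label{sec:forw}

\subsection{The occupation measure satisfies the boundary conditions}

\begin{proposition}\label{prop:fex}
Let $\nu\ge0$ be a finite measure on $I$ with no mass at $\D$ endpoints. Then $m=m^\nu$ is admissible and satisfies \eqref{eq:fw}.
\end{proposition}
\begin{proof}
The measure $m$ is carried by $E$, and has no atoms in $(a,b)$ by Lemma \ref{lem:null}. For $\mathrm{NN}$ we have $m\le\nu*U$, so \eqref{eq:inf} follows from (F2). Write $m_p=m_p^\nu$, and note that $m_p\uparrow m$ as $p\downarrow0$.

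[\emph{Step (i): the equation.}] Let $\phi\in\mathcal T$. It is constant near and beyond each $\Ns$ endpoint, so the pushing terms drop out of It\^o's formula and $\phi(Z_t)-\int_0^t\cL\phi(Z_s)\,\dd s$ is a martingale. Also $\phi(Z_\zeta)=0$ on $\{\zeta<\infty\}$. Hence, for $p>0$,
\begin{equation}\label{eq:fwp}
\int(p\phi+q\one_I\phi-\cL\phi)\,\dd m_p=\int\phi\,\dd\nu.
\end{equation}
We may assume $\phi\ge0$, since such functions span $\mathcal T$. The restriction $\phi|_E$ has compact support, and $\cL\phi\ge0$ off the support of $\phi$. Let $p\downarrow0$, using Lemma \ref{lem:radon} on the support and monotone convergence off it. This gives \eqref{eq:fw}, including absolute convergence.

[\emph{Step (ii): boundedness and fast-forwarding.}] Put $u_p=m_p*\chi\in C_0(\R)$ and $u=m*\chi$. Outside $(a-\epsilon,b+\epsilon)$ we have $u_p=0$ on a $\D$ or $\Ns$ side, and $\hL u_p=pu_p$ on an $\N$ side, by \eqref{eq:fwp}. By the positive maximum principle, $u_p$ attains its maximum in $[a-\epsilon,b+\epsilon]$. So $\|u\|=\sup_p\|u_p\|\le\sup_{[a-\epsilon,b+\epsilon]}u<\infty$, and thus $\sup_xm([x,x+1])<\infty$.

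Let $\LL=\N$ and $x<a-\epsilon$, and let $T$ be the first passage time of $x+\hat Y$ above $a-\epsilon$. Dynkin's formula gives $u_p(x)=\E[e^{-pT}u_p(x+\hat Y_T);T<\infty]$. Let $p\downarrow0$ and apply Lemma \ref{lem:harm}(i) to $\hat Y$. We find $\hat\Lambda_+u=0$ on $(-\infty,a-\epsilon)$. As $\epsilon\downarrow0$, this gives $\hat\Lambda_+m=0$ on $(-\infty,a)$.

[\emph{Step (iii): killing and reflecting.}] Let $\LL\in\{\D,\Ns\}$ and $c=(a+b)/2$. Put $S_0=0$ and
\[
S_n'=\inf\{t\ge S_n:Z_t\ge b\},\qquad S_{n+1}=\inf\{t\ge S'_n:Z_t\le c\},
\]
and define
\[
\nu'=\sum_{n\ge0}\E_\nu\big[e^{-qA_{S_n}};\,S_n<\zeta,\ Z_{S_n}\in\cdot\,\big].
\]
From $y\in[a,c]$ we have $Z\le y+W$ until $Z$ reaches $[b,\infty)$. So $\E_y[e^{-qA_{S_0'}};S_0'<\zeta]\le\E e^{-q\sigma}<1$, where $\sigma=\inf\{t:W_t\ge\ell/2\}>0$. Hence $\nu'$ is a finite measure on $I$. If $\LL=\D$, then $\nu'(\{a\})=0$.

For $a\le x<c$, the process visits $[a,x]$ only during the intervals $[S_n,S_n')$. During such an interval it moves like $Y$ until it passes below $a$. After that it is dead if $\LL=\D$, and it follows a copy of $a+W$ if $\LL=\Ns$. Therefore
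\[
m([a,x])\le\int K(y,[a,x])\,\nu'(\dd y)+\one_{\{\LL=\Ns\}}\,\nu'(I)\,\E\int_0^\infty e^{-qt}\one_{\{W_t\le x-a\}}\,\dd t.
\]
By \eqref{eq:Kbd} the first term is $O(V_+(x-a))$. It is $o(V_+(x-a))$ if $\nu'(\{a\})=0$, because $U_-([y-x,y-a])\to U_-(\{y-a\})=0$ for $y>a$. For the second term, note that $W$ restarts from $0$ at $\sigma'=\inf\{t:Y_t<-1\}$. By \eqref{eq:WH}, the expectation is at most $V_-(1)V_+(x-a)/(1-\E e^{-q\sigma'})$.
\end{proof}

\subsection{Uniqueness}\label{sec:fwuniq}

\begin{proposition}\label{prop:funiq}
If $m$ is admissible and satisfies \eqref{eq:fw} with $\nu=0$, then $m=0$.
\end{proposition}
\begin{proof}
Put $\mu=m|_I$. Suppose that the zero-resolvent $R_0$ of one of our processes is a bounded kernel on $I$. The resolvent equation gives $(1+qR_0)(1-qR_q)=1$, so
\begin{equation}\label{eq:inj}
\mu+q\mu R_0=0\quad\text{implies}\quad\mu=0.
\end{equation}
Up to mirror images there are three cases.

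[\emph{Case 1: $\mathrm{DD}$, $\mathrm{N^*D}$ or $\mathrm{N^*N^*}$.}] Here $m=\mu$. Let $F(x)=m((-\infty,x])$, redefined at $b$ so that $F|_I$ is continuous. For $\phi\in\mathcal T$ we have $\phi(+\infty)m(I)=0$. This is clear if $\RR=\D$, and for $\mathrm{N^*N^*}$ the choice $\phi=1$ gives $m(I)=0$. Since $\cL\phi$ vanishes at infinity, integrating \eqref{eq:fw} by parts yields
\[
\int F\,(q\phi'-\cL\phi')\,\dd x=0.
\]
If $\LL=\Ns$, then $\phi'$ ranges over all of $C_c^\infty(a,b)$, so $\hL F=qF$ on $(a,b)$. For $\mathrm{DD}$ it ranges over the functions with integral zero, so the same equation holds for $F-\gamma$, for some constant $\gamma$. Put $\gamma=0$ in the other two cases.

Now compare the columns of Table \ref{tab}, recalling that $\hat V_\pm=V_\mp$. The forward condition $\D$ for $m$ gives the backward condition $\Ns$ for $F$, relative to $\hat Y$. The forward condition $\Ns$ gives the backward condition $\D$, where at $b$ we use $m(I)=0$. So $F-\gamma$ is admissible for $\hat Y$ with $\D$ and $\Ns$ exchanged. By Proposition \ref{prop:buniq}, $F$ is constant, and $m=0$.

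[\emph{Case 2: $\mathrm{DN}$ or $\mathrm{N^*N}$.}] Let $\mathcal S$ be the vector space of admissible measures $m$ with $\hL m=q\mu$ on $(a,\infty)$, where $\mu=m|_I$. Our measure belongs to $\mathcal S$. For $m\in\mathcal S$, the distribution $w=\hat\Lambda_-m$ is zero on $(-\infty,a)$ by Lemma \ref{lem:causal}(i), and on $(b,\infty)$ by condition $\N$. Moreover $\hat\Lambda_+w=-q\mu$ on $(a,\infty)$. By the mirror image of Lemma \ref{lem:causal}(i), $w=-q\check U_-*\mu$ on $(a,\infty)$, where $\check U_-(B)=U_-(-B)$. Thus
\[
w=-q\one_{[a,\infty)}(\check U_-*\mu)+Q(\partial)\delta_a
\]
for a polynomial $Q$. Convolving with $\hat U_-=U_+$ and using \eqref{eq:K}, we obtain
\begin{equation}\label{eq:half}
m+q\mu K=Q(\partial)U_+(\cdot-a).
\end{equation}
By \eqref{eq:Kbd} and Table \ref{tab}, the left-hand side gives mass $O(V_+(x-a))$ to $[a,x]$. If $\LL=\D$, then $\mu(\{a\})=0$ and this mass is $o(V_+(x-a))$. By Lemma \ref{lem:causal}(ii), $Q$ is a constant, and $Q=0$ if $\LL=\D$.

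By Lemma \ref{lem:ladder}(ii), the restriction of $K$ to $I$ is the zero-resolvent of $Y^{\mathrm{DN}}$, and it is bounded. So if $Q=0$, then \eqref{eq:inj} and \eqref{eq:half} give $m=0$. This settles $\mathrm{DN}$, and shows that $\dim\mathcal S\le1$ for $\mathrm{N^*N}$.

In the latter case, Proposition \ref{prop:fex} shows that $m^{\delta_a}\in\mathcal S$. It also shows that the left-hand side of \eqref{eq:fw}, evaluated at $m^{\delta_a}$, equals $\phi(a)$. So $m^{\delta_a}$ spans $\mathcal S$, and $m=\gamma m^{\delta_a}$ for a constant $\gamma$. Choosing $\phi\in\mathcal T$ with $\phi(a)=1$ gives $\gamma=0$.

[\emph{Case 3: $\mathrm{NN}$.}] Now $(q-\hL)m=q(m-\mu)$ on $\R$. Let $\pi$ be the law of $Y_{e_q}$, so that $\sum_{k\ge1}\pi^{*k}=qU$. Mollifying and applying the resolvent of $\hat Y$, we get
\begin{equation}\label{eq:conv}
m=\pi*(m-\mu).
\end{equation}
Suppose $Y$ is recurrent. Since $|m-\mu|=|m|-|\mu|$, we have $|m|+\pi*|\mu|\le\pi*|m|$. By iteration, $\sum_{k=1}^n\pi^{*k}*|\mu|\le\pi^{*n}*|m|$. The right-hand side is bounded on $[a-1,b+1]$, uniformly in $n$. By (F2) this forces $\mu=0$. Then $m=\pi*m$, and $\pi$ has no atoms. By the Choquet--Deny theorem \cite[Section XI.9]{Fel}, $m$ is a multiple of Lebesgue measure. It vanishes on $I$, so $m=0$.

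Suppose $Y$ is transient. Iterating \eqref{eq:conv} gives $m+\sum_{k=1}^n\pi^{*k}*\mu=\pi^{*n}*m$. For each $x$, we have $(m*\chi)(x+\hat Y_t)\to0$ a.s.\ as $t\to\infty$, by \eqref{eq:inf} or by Lemma \ref{lem:harm}(ii) for $\hat Y$. Hence $\pi^{*n}*m*\chi\to0$ pointwise, and $m=-qU*\mu$. The kernel $U(\dd y-x)$ on $I$ is the zero-resolvent of $Y^{\mathrm{NN}}$, and it is bounded. So \eqref{eq:inj} gives $\mu=0$, and then $m=0$.
\end{proof}

\subsection{The forward semigroup on $L^1$}

\begin{proposition}\label{prop:L1}
The forward semigroup preserves $L^1(I)$ if and only if \eqref{eq:ac} holds. It is then strongly continuous on $L^1(I)$.
\end{proposition}
\begin{proof}
Assume \eqref{eq:ac}, and let $\nu$ be an absolutely continuous probability on $I$. A monotone process started inside never meets the endpoint it moves away from, so we may ignore any reflection there. By Lemma \ref{lem:null}, $\nu R_q$ is absolutely continuous. The processes $\YLR$ and $Y$ agree until the exit time $\sigma$ from $(a,b)$. So the total variation of $q\nu R_q-\nu*\Pp(Y_{e_q}\in\cdot)$ is at most $2\Pp_\nu(\sigma\le e_q)$. Continuity of translations in $L^1$ now gives $q\nu R_q\to\nu$ in norm as $q\to\infty$. By the Hille--Yosida theorem, $R_q$ is the resolvent of a strongly continuous contraction semigroup on $L^1(I)$. Uniqueness of Laplace transforms identifies it with the forward semigroup.

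Conversely, suppose that $L^1(I)$ is preserved, that $\LL=\Ns$, and that $Y$ is not a subordinator. By (F4), $Y$ has negative jumps or enters $(-\infty,0)$ immediately. In either case $Z$, started uniformly on $I$, reaches $a$ before $[b,\infty)$ with positive probability. By the strong Markov property, $\delta_aR_q$ is absolutely continuous for every $q$. Hence the singular part of the law of $W_{e_q}$ has mass at most $\Pp(\sup_{t\le e_q}W_t\ge\ell)$, which tends to $0$ as $q\to\infty$. For $q>1$, the L\'evy measures in (F3) show that the law of $W_{e_1}$ is the convolution of the law of $W_{e_q}$ with another probability. Convolution does not increase the singular mass. So $W_{e_1}$ has an absolutely continuous law, and by \eqref{eq:WH} $U_+$ is absolutely continuous.
\end{proof}

\section{Characterisation of the generators}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:main}}

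Part (i) is Proposition \ref{prop:feller}, together with (F4). The first claim of (ii) follows from Propositions \ref{prop:bex} and \ref{prop:buniq}. Part (iii) follows from Propositions \ref{prop:fex} and \ref{prop:funiq}, by linearity. The first two claims of (iv) are Proposition \ref{prop:L1}. Finally, the generator of a strongly continuous contraction semigroup sends $u$ to $v$ exactly when $u$ is the $q$-resolvent applied to $qu-v$. This gives the descriptions of the generators in (ii) and (iv). \qed

\begin{remark}\label{rmk:cp}
If $Y$ is compound Poisson, then $\YLR$ is a pure jump process with a bounded generator, so no question of domain arises. But Theorem \ref{thm:main}(i) fails. For a Poisson process killed on leaving $(0,3/2)$, the function $R_q1$ jumps at $1/2$.
\end{remark}

\subsection{One-sided and stable processes}

\begin{example}\label{ex:one}
Let $Y$ be spectrally positive and not a subordinator, with any mean and any Gaussian part. Put $\psi(\theta)=\log\E e^{-\theta Y_1}$, and let $\eta\ge0$ be its largest root. We may take $\kappa_-(\theta)=\theta+\eta$ and $\kappa_+(\theta)=\psi(\theta)/(\theta-\eta)$ \cite[Chapter VII]{Ber}. Then $\Lambda_-f=f'+\eta f$ and $V_-(x)\sim x$ as $x\downarrow0$.

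Suppose first that $Y$ has unbounded variation. Then all nine processes are Feller. Reflection at $a$ means $f'(a)=0$, and fast-forwarding at $a$ requires $\Lambda_+f(a+)=0$. Fast-forwarding at $b$ gives an exponential extension and a Robin condition:
\[
f(x)=f(b)e^{-\eta(x-b)}\quad(x\ge b),\qquad f'(b-)+\eta f(b)=0.
\]
If $Y$ has bounded variation, then $V_+(0)>0$, so the three processes with $\LL=\N$ are not Feller. Parts (ii) and (iii) of the theorem still describe their resolvents.

If $\eta=0$, a function satisfying $\N$ at $b$ also satisfies $\Ns$ at $b$. By uniqueness, $Y^{\mathrm{LN}}$ and $Y^{\mathrm{LN^*}}$ have the same law; compare \cite[Lemma 2]{Ber92}. This is why six cases suffice in \cite{BKT2}. Under the assumptions of that paper, $V_-(x)=x$ and $V_+$ is the scale function, so \eqref{eq:ac} holds. Also $-\Lambda_+f(x)=\int_0^\infty f'(x+y)\Phi(y)\,\dd y$ with $\Phi(y)=\int_y^\infty\Pi((z,\infty))\,\dd z$, which is the operator $\partial_-^{\psi-1}$ of \cite{BKT1}.
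\end{example}

\begin{example}
Let $Y$ be strictly $\alpha$-stable with jumps of both signs, and put $\varrho=\Pp(Y_1>0)$. Up to constant factors, $\kappa_+(\theta)=\theta^{\alpha\varrho}$ and $\kappa_-(\theta)=\theta^{\alpha(1-\varrho)}$ \cite[Chapter VIII]{Ber}. Both \eqref{eq:feller} and \eqref{eq:ac} hold. So all nine processes are Feller and have forward semigroups on $L^1(I)$. Reflection at $a$ means
\[
f=f(a)\ \text{on }(-\infty,a),\qquad\lim_{x\downarrow a}\frac{f(x)-f(a)}{(x-a)^{\alpha(1-\varrho)}}=0.
\]
Fast-forwarding at $a$ means that the fractional derivative
\[
\int_0^\infty\frac{f(x+y)-f(x)}{y^{1+\alpha\varrho}}\,\dd y,
\]
taken in the sense of distributions, vanishes up to $a$. At $b$ the two exponents are exchanged. Condition \eqref{eq:inf} is imposed only for $\mathrm{NN}$ with $\alpha<1$. For the symmetric stable process, whose generator is the fractional Laplacian, both Neumann conditions have order $\alpha/2$; the one for reflection is local and the one for fast-forwarding is nonlocal.
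\end{example}

\end{document}
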